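# Counting Primitive Linear Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N(m)$ be the number of conjugacy classes of finite primitive subgroups of the groups $PGL_d(\mathbb C)$ with $d\le m$. We prove that $\lim_{m\to\infty}\frac{\log N(m)}{(\log m)^2}=\frac{\log 2}{(\log 3)^2}$. The best previous estimate was $\log N(m)=O((\log m)^4)$. We also determine the corresponding constants for the single degrees $2^k$ and $3^k$.

## §0. Introduction

Let $V$ be a complex vector space of dimension $d$. A finite subgroup $Q$ of $PGL(V)$ is called *primitive* if $V$ is irreducible and is not a direct sum of two or more non-zero subspaces permuted by $Q$. Every irreducible representation of a finite group is induced from a primitive one. By Jordan's theorem there are only finitely many conjugacy classes of primitive groups in each degree. Denote their number by $n(d)$, and set
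$$N(m)=\sum_{d\le m}n(d).$$

In small degrees the primitive groups were listed by Klein, Blichfeldt, Brauer, Lindsey and Wales (see [Fe]), and Collins [Co] found their largest order in every degree. Primitive permutation groups were counted by Pyber and Shalev [PS], and linear groups over finite fields by Jaikin-Zapirain and Pyber [JP]. The complex problem was taken up by Jezernik [Je], who calls these groups quasiprimitive. He proved that
$$\log N(m)=O\big((\log m)^4\big),$$
noted that he knew of no earlier bound, and remarked that he did not expect this one to be sharp. Here we find the true order of growth, together with the constant.

**Theorem 1.** *We have*
$$\lim_{m\to\infty}\frac{\log N(m)}{(\log m)^2}=\frac{\log 2}{(\log 3)^2}=0.5742\ldots$$

The lower bound comes from soluble groups of degree $3^k$. The degrees $2^k$ give the slightly smaller constant $\log 3/(2\log 2)^2=0.5716\ldots$, as the next result shows.

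**Theorem 2.** *As $k\to\infty$,*
$$n(3^k)=2^{(1+o(1))k^2}\qquad\text{and}\qquad n(2^k)=3^{(\frac14+o(1))k^2}.$$

For the upper bounds we reduce the problem to counting submodules of abelian sections, and then estimate the size of these sections. The appropriate measure of size is the following. For a finite group $A$ of order $\prod_\ell \ell^{e_\ell}$, put
$$\|A\|=\Big(\sum_\ell e_\ell^2\log \ell\Big)^{1/2}.$$
Let
$$\gamma=\frac{\sqrt{\log 2}}{\log 3}=0.7578\ldots,\qquad \gamma_2=\frac{\sqrt{\log 3}}{2\log 2}=0.7560\ldots,$$
and let $\gamma_p=\gamma$ for odd primes $p$.

**Theorem 3.** *Let $H$ be a finite group and $V$ a finite, faithful, semisimple, self-dual $\mathbb F_pH$-module. Then*
$$\|H/H'\|\le\gamma_p\log|V|.$$

Equality holds for $Q_8^k\le Sp_{2k}(3)$ and for $C_3^k\le Sp_{2k}(2)$. Theorem 3 is a version for self-dual modules of the inequality $|H/H'|<|V|$ of Aschbacher and Guralnick [AG], which is used in its proof.

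Several of our techniques have a history. Lower bounds obtained by counting subspaces appear in [Py] and [PS]. An exact constant was obtained through a reduction to abelian groups by Goldfeld, Lubotzky and Pyber [GLP], for congruence subgroups. The greedy choice of a few elements in §4 is in the spirit of Sims [Si] and of Kleitman and Winston [KW]. The comparison of orderings in Lemma 4.3 comes from the theory of rewritable groups [Bl]. The induction in Lemma 5.1 is of the kind used by Isaacs [Is].

The upper bounds depend on the classification of finite simple groups. The proof gives no useful rate of convergence. For individual degrees other than powers of 2 and 3 it gives only an upper bound.

The paper is organized as follows. In §1 we collect the results that we quote. In §2 we decompose a primitive group into blocks, and in §3 we prove the lower bounds. The reduction to abelian groups occupies §4. Theorem 3 is proved for soluble groups in §5 and in general in §6. In §7 we count submodules and complete the proofs of Theorems 1 and 2.

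## §1. Preliminaries and notation

Logarithms are natural unless a base is shown. We write $G^{ab}=G/G'$, and $\operatorname{gen}(G)$ for the least number of generators of $G$. The exponent of a prime $\ell$ in $|G|$ is $e_\ell(G)$. The quantity $\|A\|$ is a Euclidean norm of the vector $(e_\ell(A))_\ell$. Hence, for $N\trianglelefteq G$,
$$\|G^{ab}\|\le\|N^{ab}\|+\|(G/N)^{ab}\|.\tag{1.1}$$
Also $\|A\|\le\log|A|/\sqrt{\log 2}$.

Every finite group $G$ has a nilpotent subgroup $S$ with $SG'=G$. Indeed, a minimal supplement $S$ to $G'$ satisfies $S\cap G'\le\Phi(S)$.

We also use Gaschütz's lemma [Ga]: if $\operatorname{gen}(G)\le\tau$, then every generating $\tau$-tuple of a quotient of $G$ lifts to a generating $\tau$-tuple of $G$.

**Theorem 1.1.**

(a) [KP] *An $\ell$-subgroup $G$ of $S_s$ satisfies $e_\ell(G^{ab})\le s/\ell$.*

(b) [AG] *If $V\neq0$ is a finite vector space and $G\le GL(V)$ is completely reducible, then $|G^{ab}|<|V|$.*

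By passing to a Sylow subgroup, (a) holds for all $G\le S_s$. By filtering with the kernels on the summands, (b) extends to direct sums of modules of different characteristics.

**Theorem 1.2.** *There is an absolute constant $c$ with the following properties.*

(a) [Py], [GMP], [LMM2], [KR] *A completely reducible subgroup of $GL_n(p)$ has composition length at most $cn\log p$. The product of the orders of its abelian composition factors is at most $p^{cn}$, and it is generated by at most $3n/2$ elements.*

(b) [LMM1], [LMM2] *Let $n\ge2$. A transitive subgroup of $S_n$ is generated by at most $cn/\sqrt{\log n}$ elements, and an irreducible subgroup of $GL_n(p)$ by at most $cn\log p/\sqrt{\log n}$ elements.*

(c) [JP] *There are at most $c^{n\tau}$ conjugacy classes of $\tau$-generated transitive subgroups of $S_n$. There are at most $p^{cn\tau}$ classes of $\tau$-generated irreducible subgroups of $GL_n(p)$.*

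Part (a) also controls the composition factors of any $G\le S_n$, since $C_2\wr G\le GL_n(3)$ is completely reducible.

**Theorem 1.3.** *Let $G$ be a finite group and $R\ge1$. Here "bounded" means bounded in terms of $R$ alone.*

(a) [BL] *If $K\le G$ and $|K:K\cap K^x|\le R$ for all $x\in G$, then there is $N\trianglelefteq G$ with $|K:K\cap N|$ and $|N:K\cap N|$ bounded.*

(b) [Ne] *If two random elements of $G$ commute with probability at least $1/R$, then $G$ has a normal subgroup of bounded index whose derived subgroup has bounded order.*

(c) [DS] *If $A\le G$, and a random element of $A$ commutes with a random element of $G$ with probability at least $1/R$, then there are $T\trianglelefteq G$ and $A_1\le A$ with $|G:T|$, $|A:A_1|$ and $|[T,A_1]|$ bounded.*

For a finite group $O$, let $o(O)$ be the largest order of an abelian section of $O$, and put
$$\psi(O)=\min\{|O|,\ 1+2\log_2 o(O)\}.$$

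We regard $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ only as $L_2(9)$, $U_3(3)$ and $L_2(8)$. We count the Tits group as sporadic.

**Lemma 1.4.** *Let $T$ be a non-abelian finite simple group with an irreducible projective representation of degree $w\ge2$ over an algebraically closed field of characteristic $p\ge0$.*

(a) *$|\operatorname{Out}T|=O(\log|T|)$, and every subgroup of $\operatorname{Out}T$ is generated by $O(1)$ elements.*

(b) *Suppose that $|\operatorname{Out}T|>2$ and that $T$ is not of Lie type in characteristic $p$. Then one of the following holds:*

- *$w\ge6$, $o(\operatorname{Out}T)\le w$ and $|\operatorname{Out}T|\le 2w$;*
- *$T=A_6$, $w\ge3$ and $|\operatorname{Out}T|=4$;*
- *$T=L_3(4)$, $p>0$, $w\ge4$ and $o(\operatorname{Out}T)=6$.*

(c) *There are $w^{O(1)}$ conjugacy classes of irreducible simple subgroups of $PGL_w(\mathbb C)$.*

*Proof.* Part (a) is read from the tables of outer automorphism groups in [KL, Chapter 5].

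In (b), $T$ is of Lie type in another characteristic. Comparing those tables with the Landazuri–Seitz bounds [KL, Table 5.3.A] gives $w\ge\max(6,|\operatorname{Out}T|)$, with three exceptions. The first is $A_6$. The second is $U_4(3)$, where $w\ge6$ and $\operatorname{Out}T$ is dihedral of order 8. The third is $L_3(4)$, where $\operatorname{Out}T$ is dihedral of order 12, $w\ge4$ always, and $w\ge6$ if $p=0$ [At].

For (c), let $T$ have rank $r$ over $\mathbb F_q$. The same bounds give $q^r\le w^{O(1)}$. So there are $w^{O(1)}$ such groups, and their covers have $w^{O(1)}$ conjugacy classes by [LP]. If $T=A_s$, then $s=O(w)$, and by [LS] there are $w^{O(1)}$ ordinary characters of degree $w$. Spin characters occur only when $s=O(\log w)$, and then they number $2^{O(s)}$. ∎

**Lemma 1.5.** *If $G\le O\wr S_u$, then $\|G^{ab}\|\le\frac12u\,\psi(O)\sqrt{\log 2}$.*

*Proof.* First let $G\le S_s$. We claim that $\|G^{ab}\|\le\frac12s\sqrt{\log2}$. We may take $G$ nilpotent and, by (1.1), transitive. Then $s=\prod s_\ell$, where the Sylow $\ell$-subgroup acts faithfully on $s_\ell$ points. Since $\sqrt{\log\ell}/\ell\le\sqrt{\log2}/2$, the claim follows from Theorem 1.1(a).

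The group $O\wr S_u$ acts faithfully on $u|O|$ points, which gives the bound with $|O|$ in place of $\psi(O)$. For the other bound, note that $|(G\cap O^u)^{ab}|\le o(O)^u$. Now apply (1.1), using the claim for the image of $G$ in $S_u$. ∎

## §2. Blocks

A *block* of degree $d\ge2$ is a finite subgroup $B\le PGL_d(\mathbb C)$ with a minimal normal subgroup $M$ that is irreducible.

**Lemma 2.1.** *Let $B$ be a block and let $\mathcal N$ be the normalizer of $M$ in $PGL_d(\mathbb C)$. The centralizer of $M$ in $\mathcal N$ lies in $M$. Moreover one of the following holds.*

(I) *$d=p^k$, and $M\cong\mathbb F_p^{2k}$ carries a non-degenerate alternating form. The group $M$ is unique up to conjugacy, $\mathcal N/M=Sp(M)$, and $B/M$ is irreducible on $M$.*

(II) *$d=w^t$, and $M=T^t$ is the tensor power of an irreducible simple group $T\le PGL_w(\mathbb C)$. We have $\mathcal N/M=O\wr S_t$ with $O\le\operatorname{Out}T$, and $B/M$ permutes the $t$ factors transitively.*

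*Proof.* This is standard. If $M$ is abelian, commutators of lifts define the form, which is non-degenerate by Schur's lemma. There is just one irreducible projective representation with a given non-degenerate form, and this gives (I). If $M$ is non-abelian, the representation is a tensor product over its simple factors. These are conjugate under $B$, and this gives (II).

An element centralizing $M$ defines a linear character of $M$, and by Schur's lemma it is determined by that character. In case (I) every character comes from an element of $M$. In case (II) the character is trivial. ∎

In particular, $M$ is the only minimal normal subgroup of $B$, and no other non-trivial normal subgroup of $B$ can be abelian.

**Lemma 2.2.** *Let $Q\le PGL(V)$ be finite and primitive. There are a decomposition $V=W_1\otimes\cdots\otimes W_r$ and blocks $B_i\le PGL(W_i)$, with minimal normal subgroups $M_i$, such that:*

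(i) *$Q$ is a subdirect subgroup of $B_1\times\cdots\times B_r$;*

(ii) *for each $i$, the image of $Q$ in $B_i\times\cdots\times B_r$ contains $M_i\times1\times\cdots\times1$.*

*Proof.* Suppose $\dim V>1$, and let $M_1$ be a minimal normal subgroup of $Q$. By Clifford's theorem and primitivity, $V$ is homogeneous for the preimage of $M_1$ in $GL(V)$. So $V=W_1\otimes U$ and $Q\le PGL(W_1)\times PGL(U)$, where $M_1$ is faithful and irreducible on the first factor and trivial on the second.

The image of $Q$ in $PGL(W_1)$ is a block. Its image in $PGL(U)$ is primitive, since an invariant subspace or decomposition of $U$ would give one of $V$. Now use induction. ∎

**Lemma 2.3.** *Let $B$ be a block of degree $d$.*

(a) *The composition length of $B$ is $O(\log d)$. The product of the orders of its abelian composition factors is $d^{O(1)}$.*

(b) *The sum of $\log|\operatorname{Out}Y|$ over the non-abelian factors $Y$ of a chief series is $O(\log d\cdot\log\log 3d)$.*

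(c) *$\operatorname{gen}(B)=o(\log d)$ as $d\to\infty$.*

(d) *The number of conjugacy classes of blocks of degree $d$ is $\exp(o((\log d)^2))$.*

*Proof.* In case (II), Lemma 1.4(b) gives $|\operatorname{Out}T|\le2w$. So (a) follows from Theorem 1.2(a).

In both cases $\log|B/M|=O((\log d)^2)$. A chief factor $S^s$ has at most $|\operatorname{Out}S|^ss!$ outer automorphisms. Hence (b) follows from (a) and Lemma 1.4(a).

For (c), note that $\operatorname{gen}(B)\le\operatorname{gen}(B/M)+2$. In case (I), $\operatorname{gen}(B/M)$ is at most both $3k$ and $2ck\log p/\sqrt{\log2k}$, so it is $o(k\log p)$.

In case (II), $\operatorname{gen}(B/M)=O(t)$ by Lemma 1.4(a), which suffices when $w$ is large. Let $O_1\le O$ be the group induced on one factor by its stabilizer. Then $B/M$ embeds in $O_1\wr S_t$ and is transitive on the $t|O_1|$ points. So Theorem 1.2(b) suffices when $w$ is bounded.

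For (d), put $\tau=o(\log d)$, as in (c). In case (I) there are $d^{O(\tau)}$ classes of groups $B/M$ under $GL(M)$, and each preserves at most $|M|$ forms. In case (II) there are $d^{O(1)}$ choices of $M$ by Lemma 1.4(c), and $c^{t\tau}$ choices of the image of $B$ in $S_t$ up to conjugacy. By Gaschütz's lemma there are then at most $|O|^{t\tau}=d^{O(\tau)}$ choices of $B/M$. ∎

## §3. Proof of the lower bounds

Let $M\cong\mathbb F_p^{2k}$ and $\mathcal N$ be as in Lemma 2.1(I). For $H\le Sp(M)$, let $Q_H$ be the preimage of $H$ in $\mathcal N$.

**Lemma 3.1.** *If $H$ leaves no non-zero totally isotropic subspace of $M$ invariant, then $Q_H$ is primitive.*

*Proof.* The group $M$ is irreducible. Suppose that $Q_H$ permutes the summands of a non-trivial decomposition of $V$. The operators that are scalar on each summand form a commutative algebra $\mathcal D\ne\mathbb C$ normalized by $Q_H$.

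Under conjugation by $M$, the space $\operatorname{End}V$ is the sum of the lines spanned by the elements of $M$, and these lines afford distinct characters. So $\mathcal D$ is spanned by some of them. The corresponding elements form a non-zero, invariant, totally isotropic subspace of $M$. ∎

Write $M$ as an orthogonal sum of $k$ planes, and consider subgroups $H\le Sp_2(p)^k$ for which the planes are irreducible and pairwise non-isomorphic. Every invariant subspace is then a sum of planes, so $Q_H$ is primitive.

Suppose also that $p\nmid|H|$. Then $M=O_p(Q_H)$, and the planes are the minimal normal subgroups of $Q_H$. An element conjugating one such group to another therefore acts through $Sp_2(p)\wr S_k$. So each conjugacy class contains at most $|Sp_2(p)|^kk!$ of these groups.

**The degree $3^k$.** We have $Q_8\le Sp_2(3)$. Let $Z$ be the centre of $Q_8$, and fix a vector of $(Q_8/Z)^k=\mathbb F_2^{2k}$ whose $k$ components are all non-zero. At least $2^{k(k-1)}$ subspaces contain this vector. Let $H$ be the preimage in $Q_8^k$ of one of them.

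An element of order 4 is irreducible on $\mathbb F_3^2$, and $Z^k\le H$ acts on the planes by distinct characters. So $H$ is of the required kind, and
$$n(3^k)\ge\frac{2^{k(k-1)}}{24^k\,k!}.$$
Taking $k=\lfloor\log_3m\rfloor$ gives the lower bound in Theorem 1.

**The degree $2^k$.** Take $H\le C_3^k\le Sp_2(2)^k$, and regard $H$ as a subspace of $\mathbb F_3^k$. The planes are irreducible and pairwise non-isomorphic as soon as the $k$ coordinate functionals on $H$ are non-zero and pairwise non-proportional.

Put $h=\lfloor k/2\rfloor$. Choose a generator matrix $(I_h\mid *)$ one column at a time. For large $k$ this gives at least $(3^h-2k)^{k-h}$ such subspaces. Hence $n(2^k)\ge3^{k^2/4-O(k\log k)}$.

## §4. From linear groups to abelian groups

Put $\mu=\log m$. There are $O(m^2)$ sequences of integers $d_i\ge2$ with $\prod d_i\le m$. By Lemma 2.3(d), there are $\exp(o(\mu^2))$ choices for the blocks in Lemma 2.2, up to conjugacy. So we may fix
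$$P=B_1\times\cdots\times B_r,\qquad \sum_i\log d_i\le\mu .$$
Call $Q\le P$ *admissible* if it satisfies (i) and (ii) of Lemma 2.2. We have to count admissible subgroups up to conjugacy in $P$.

Fix a chief series $1=P_0<P_1<\cdots<P_J=P$ passing through all the subgroups $B_1\times\cdots\times B_{i-1}\times M_i$ and $B_1\times\cdots\times B_i$. Put $Y_j=P_j/P_{j-1}$. Each $Y_j$ is a chief factor of one block. Those equal to some $M_i$ are called the *socle factors*.

Let $a$ be the sum of $\log|Y_j|$ over the abelian factors. By Lemma 2.3,
$$J=O(\mu),\qquad a=O(\mu),\qquad \sum_{Y_j\text{ non-abelian}}\log|\operatorname{Out}Y_j|=O(\mu\log\mu).$$

A subgroup $H$ *covers* $Y_j$ if $H\cap P_j$ maps onto $Y_j$, and *avoids* $Y_j$ if $H\cap P_j\le P_{j-1}$. A subdirect subgroup acts on $Y_j$ as the corresponding block does. Hence a subgroup normalized by a subdirect subgroup covers or avoids each $Y_j$. Condition (ii) says that an admissible subgroup covers all the socle factors.

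**Lemma 4.1.** *The number of conjugacy classes of $\tau$-generated subdirect subgroups of $P$ is at most $\exp(\tau a+O(\mu\log\mu))$.*

*Proof.* Let $K$ be such a subgroup. Suppose its image $\bar K$ in $P/P_j$ is known. We count the possibilities for its image $K^+$ in $P/P_{j-1}$, up to conjugation by $Y=Y_j$.

If $Y$ is abelian, Gaschütz's lemma leaves at most $|Y|^\tau$ possibilities. If $Y$ is non-abelian and covered, there is one.

Suppose $Y$ is non-abelian and avoided. Then $K^+\cong\bar K$. Since $Z(Y)=1$, the group $K^+$ is determined by the resulting homomorphism $\alpha:\bar K\to\operatorname{Aut}Y$. The image of $\alpha$ is the group induced by the block, and its only minimal normal subgroup is $\operatorname{Inn}Y$. Thus $\ker\alpha$ is the centralizer of a non-abelian chief factor of $\bar K$. By the Jordan–Hölder theorem,
$$C_K(Y_j)=C_K(Y_{j'})\quad\text{for some non-abelian }Y_{j'}\text{ with }j'>j.\tag{4.1}$$

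So there are at most $J$ choices for $\ker\alpha$. Given the kernel, $\alpha$ is determined by an isomorphism from the socle of $\bar K/\ker\alpha$ to $Y$. Up to conjugation by $Y$ there are $|\operatorname{Out}Y|$ of these. Multiplying over $j$ proves the lemma. ∎

From now on fix $0<\varepsilon<1$, and let "bounded" mean bounded in terms of $\varepsilon$ alone.

**Lemma 4.2.** *Every subdirect $Q\le P$ contains a subdirect subgroup $K_0$ with $|Q:K_0|\le e^a$ and $\operatorname{gen}(K_0)\le\varepsilon\mu+O_\varepsilon(\log\mu)$.*

*Proof.* By Lemma 2.3(c), we have $\operatorname{gen}(B_i)\le\varepsilon\log d_i$ unless $|B_i|$ is bounded. Lift generators of the blocks satisfying this inequality to $Q$. The remaining blocks have bounded order and number $O(\mu)$. With positive probability, $O_\varepsilon(\log\mu)$ random elements of $Q$ generate each of them. We obtain a subdirect subgroup $K\le Q$.

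Let $Y,Y'$ be non-abelian factors with $C_K(Y)=C_K(Y')$ but $C_Q(Y)\ne C_Q(Y')$. The image of $K$ in $\operatorname{Aut}Y\times\operatorname{Aut}Y'$ is the graph of an isomorphism between the two groups induced by the blocks. The elements of $Q$ mapping into this graph form a proper subgroup. Any larger group than $K$ that contains an element outside this subgroup has different centralizers on $Y$ and $Y'$.

There are at most $J^2$ pairs, so $O(\log\mu)$ further random elements separate them all with positive probability. Call the resulting group $K_0$.

Suppose $Q$ covers a non-abelian $Y_j$. Then $Q\cap P_j$ centralizes every $Y_{j'}$ with $j'>j$, but does not centralize $Y_j$. So (4.1) fails for $K_0$, and $K_0$ covers $Y_j$. Hence only abelian factors contribute to $|Q:K_0|$. ∎

**Lemma 4.3.** *Every subdirect $Q\le P$ has a subdirect subgroup $K$ and normal subgroups $L\le Q_0$ such that:*

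- *$\operatorname{gen}(K)\le O(\varepsilon\mu)+O_\varepsilon(\log\mu)$;*
- *$L\le K$ and $Q=KQ_0$;*
- *$Q_0/L$ is abelian;*
- *$|K:L|$ and $|Q:Q_0|$ are bounded.*

*Proof.* Choose $s\ge0$ and $K_1=\langle K_0,x_1,\dots,x_s\rangle\le Q$ so as to maximize $\log|K_1|-s/\varepsilon$. Then $s\le\varepsilon a$. Moreover, for all $h$ and all $y_1,\dots,y_h\in Q$,
$$|\langle K_1,y_1,\dots,y_h\rangle:K_1|\le e^{h/\varepsilon}.\tag{4.2}$$

In particular $|K_1:K_1\cap K_1^y|\le e^{1/\varepsilon}$ for all $y\in Q$. Theorem 1.3(a) gives $N\trianglelefteq Q$ with $|K_1:K_1\cap N|$ and $|N:K_1\cap N|$ at most some bounded $f$. By (4.2), any $h$ elements of $Q/N$ generate a subgroup of order at most $fe^{h/\varepsilon}$.

Fix a bounded $h$ with $h!>fe^{h/\varepsilon}$. For every $h$-tuple in $Q/N$, two different orderings have the same product. So some fixed pair of orderings agrees with probability at least $(h!)^{-2}$.

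Choose two variables $x,y$ that occur in opposite orders in these two products. Fix the other variables without lowering the probability. The equation then takes the form
$$x(b_1yb_2)x^{-1}=b_3yb_4$$
with constants $b_i$. For each $y$ it has at most $|C_{Q/N}(b_1yb_2)|$ solutions $x$. Averaging over $y$, two random elements of $Q/N$ commute with probability at least $(h!)^{-2}$.

By Theorem 1.3(b) there are normal subgroups $N\le L\le Q_0$ of $Q$, with $Q_0/L$ abelian and with $|L:N|$ and $|Q:Q_0|$ bounded. Let $K$ be generated by $K_1$, $L$ and a transversal to $Q_0$ in $Q$. Then $K$ is obtained from $K_1$ by adjoining boundedly many elements. By (4.2), $|K:K_1|$ is bounded, and hence so is $|K:L|$. ∎

We can now state the reduction. Consider triples $(K,X_0,X_1)$ in which $K\le P$ is subdirect, $X_0\trianglelefteq X_1$ are subgroups of $P$ normalized by $K$, and $X_1/X_0$ is abelian. For such a triple, count the subgroups $D$ normalized by $K$, with $X_0\le D\le X_1$, that avoid at most $f$ socle factors. Let $s_f(P)$ be the maximum of this number over all triples.

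**Proposition 4.4.** *There is a bounded $f$ such that the number of conjugacy classes of admissible subgroups of $P$ is at most*
$$\exp\big(O(\varepsilon\mu^2)+O_\varepsilon(\mu\log\mu)\big)\cdot s_f(P).$$

*Proof.* Let $Q$ be admissible, and take $K,L,Q_0$ from Lemma 4.3. By Lemma 4.1, after conjugating $Q$ there are $\exp(O(\varepsilon\mu^2)+O_\varepsilon(\mu\log\mu))$ choices for $K$. Since $L$ has bounded index in $K$, there are $e^{O_\varepsilon(\mu)}$ choices for $L$. Fix both. Put
$$G=N_P(L)/L,\qquad \bar K=K/L,\qquad A=Q_0/L.$$

We claim that $\log|G|=O_\varepsilon(\mu)$. Suppose a non-abelian $Y_j$ is covered by $N_P(L)$ and avoided by $L$. Then
$$[N_P(L)\cap P_j,\,L]\le L\cap P_j\le P_{j-1},$$
so $L$ centralizes $Y_j$. As $K$ induces all inner automorphisms of $Y_j$, we get $|Y_j|\le|K:L|$. Hence $|G|\le e^a|K:L|^J$, as claimed.

The subgroup $A$ is abelian, is normalized by $\bar K$, and determines $Q$. Choose a bounded $\lambda$ with $(\log|G|)^2/\lambda\le\varepsilon\mu^2$. Among the unions $\Sigma$ of $s$ orbits of $\bar K$ on $A$, with $s\ge0$ arbitrary, choose one minimizing $\log|C_G(\Sigma)|+\lambda s$. Put $C=C_G(\Sigma)$.

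Then $s\le\log|G|/\lambda$, so there are at most $e^{\varepsilon\mu^2}$ possibilities for $C$. Also $A\le C$, the group $\bar K$ normalizes $C$, and $|C:C_C(x)|\le e^\lambda$ for every $x\in A$.

Apply Theorem 1.3(c) to $A\le C$, obtaining $T$ and $A_1$. Put
$$T^*=\bigcap_{k\in\bar K}T^k,\qquad A^*=T^*\cap\bigcap_{k\in\bar K}A_1^k,\qquad Z=[T^*,A^*].$$
These groups are normalized by $\bar K$, and $|C:T^*|$, $|A:A^*|$ and $|Z|$ are bounded. Furthermore $Z\trianglelefteq T^*$, and $A^*Z/Z$ lies in the centre of $T^*/Z$.

Every subgroup of $G$ is generated by $O_\varepsilon(\mu)$ elements. So there are $e^{O_\varepsilon(\mu)}$ choices for $T^*$ and $Z$. Given $A^*Z$, there are also $e^{O_\varepsilon(\mu)}$ choices for $A^*$, which has bounded index in it, and then for $A$.

Let $X_0$, $D$ and $X_1$ be the preimages in $N_P(L)$ of $Z$, $A^*Z$ and the centre of $T^*/Z$. The index $|Q:Q\cap D|$ is bounded, and $Q$ covers every socle factor. Hence $D$ avoids only boundedly many socle factors. So there are at most $s_f(P)$ choices for $D$. ∎

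## §5. Abelian quotients of soluble groups

Call a non-zero semisimple self-dual module *minimal* if it is not a direct sum of two non-zero self-dual modules. A minimal module is either irreducible or of the form $W\oplus W^*$ with $W$ irreducible.

If $V=V_1\oplus V_2$ is faithful and semisimple, then the kernel on $V_1$ acts faithfully and semisimply on $V_2$. Thus all the estimates below reduce to minimal modules.

**Lemma 5.1.** *Let $F$ be a nilpotent $p'$-group with a faithful self-dual $\mathbb F_pF$-module $V$ of dimension $n$. Put $\Theta=(p+1)^{n/2}$. Then $|F^{ab}|\le\Theta$.*

*Proof.* We may assume that $V$ is minimal. We prove two statements for $N\trianglelefteq F$, by induction on $n$:

(A) $|N:[N,F]|\le\Theta$.

(B) If $N\le F'$ and the prime $\ell$ divides $|F|$, then $|N:[N,F]|\le\Theta/\ell$.

Over $\bar{\mathbb F}_p$, the module $V$ is the sum of the distinct conjugates of a faithful irreducible character $\chi$ under the Frobenius map and duality. In particular $Z(F)$ is cyclic.

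*Case 1: every abelian normal subgroup of $F$ is cyclic.* Then $F=C\times S$, where $C$ is cyclic of odd order and $S$ is a cyclic, quaternion, dihedral or semidihedral 2-group.

Suppose $F$ is cyclic of order $s$. If $s>2$, then $n$ is the order of $\langle p,-1\rangle$ modulo $s$, and $p^{n/2}\equiv\pm1\pmod s$. So $s\le\Theta$. This also holds if $s\le2$, and (A) and (B) follow.

Suppose $S$ is not cyclic. Then $p\ge3$, $\chi(1)=2$ and $n=2e$ for some $e$. By the cyclic case $|C|\le(p+1)^{e/2}$, and $e\ge2$ if $C\ne1$. Hence $4|C|\le\Theta$. Now $|N:[N,F]|$ is at most $4|C|$ in general, and at most 2 if $N\le F'$. This gives (A) and (B).

*Case 2: $F$ has a normal subgroup $D\cong C_\ell\times C_\ell$.* Then $F_1=C_F(D)$ has index $\ell$. We have $V=V_1\oplus\cdots\oplus V_\ell$, where the $V_j$ are the fixed spaces of the $\ell$ non-central subgroups of order $\ell$ in $D$. They are minimal self-dual $F_1$-modules, permuted transitively by $F$.

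Let $R$ be the image of $F_1$ in $GL(V_1)$, and denote images in $R$ by bars. The order of $R$ is divisible by $\ell$. Put $\theta=\Theta^{1/\ell}$. We claim that
$$|N:[N,F]|\le\Theta/\ell\qquad\text{whenever } N\trianglelefteq F,\ N\le F_1.\tag{5.1}$$

Let $N_j$ be the kernel of $N$ on $V_1\oplus\cdots\oplus V_j$, so that $N_0=N$ and $N_\ell=1$. Then $|N:[N,F]|$ is the product of the indices
$$i_j=|N_{j-1}[N,F]:N_j[N,F]|.$$
Each $i_j$ is at most $\theta$, by (A) applied to the image of $F_1$ on $V_j$.

Let $L$ be the kernel of $N$ on $V_2\oplus\cdots\oplus V_\ell$. It is conjugate in $F$ to $N_{\ell-1}$, so $L[N,F]=N_{\ell-1}[N,F]$. Since $L\cong\bar L$, we obtain
$$i_1\le|\bar N:\bar L[\bar N,R]|,\qquad i_\ell\le|\bar L:[\bar L,R]|.$$
Put $I=\bar L\cap[\bar N,R]$. Then $[I,R]\le[\bar L,R]\le I\le R'$, and therefore
$$i_1i_\ell\le|\bar N:[\bar N,R]|\cdot|I:[I,R]|\le\theta\cdot\theta/\ell$$
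by (A) and (B) for $R$. This proves (5.1).

Statement (A) follows by applying (5.1) to $N\cap F_1$. For (B), note that $F'\le F_1$, and let $\ell'$ be the prime in question. If $\ell'=2$, then (5.1) suffices. If $F$ has a normal subgroup $C_{\ell'}\times C_{\ell'}$, use (5.1) with $\ell=\ell'$. Otherwise the Sylow $\ell'$-subgroup $F_{\ell'}$ is cyclic, and we apply (A) to $N\times F_{\ell'}$. ∎

**Lemma 5.2.** *If $H$ is soluble with Fitting subgroup $F$, then $|H^{ab}|\le|F^{ab}|$.*

*Proof.* Let $\Phi=\Phi(H)$. By a theorem of Gaschütz (see [MW, §1]), $F/\Phi$ is a faithful completely reducible module for $H/F$. So is its summand $[F,H]\Phi/\Phi$, since $H$ acts trivially on a complement. As $F'\le\Phi$, this summand has order at most $|[F,H]:F'|$.

By Theorem 1.1(b), $|(H/F)^{ab}|\le|[F,H]:F'|$. Finally $|H^{ab}|\le|F:[F,H]|\cdot|(H/F)^{ab}|$. ∎

**Lemma 5.3.** *Let $H$ be a finite soluble group with a faithful semisimple module $V$ of dimension $n$ over $\bar{\mathbb F}_2$.*

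(a) *If $V$ is a sum of $r$ irreducible modules, then $e_2(H^{ab})\le n-r$.*

(b) *If $V$ is self-dual, then $e_2(H^{ab})\le n/2$.*

*Proof.* (a) We use induction on $n$, and may assume $V$ irreducible.

Suppose $H$ permutes $t\ge2$ summands of $V$. The kernel of this permutation action has at least $t$ irreducible summands. By induction and Theorem 1.1(a), $e_2(H^{ab})\le(n-t)+t/2\le n-1$.

Suppose $H$ is primitive. Its Fitting subgroup $F$ has odd order, and $|F:Z(H)|=e^2$ with $e\mid n$. The group $H/F$ acts faithfully and completely reducibly on $F/Z(H)$, preserving the commutator form [MW, §§1–2].

If $n\ge4$, then $|(H/F)^{ab}|<n^2\le2^n$ by Theorem 1.1(b). If $n\le3$, then either $H=F$, or $n=3$ and $H/F\le SL_2(3)$. In the last case $e_2(H^{ab})\le2$.

(b) We may assume $V$ minimal. If $V=W\oplus W^*$, apply (a) to $W$.

Otherwise $V$ is irreducible, and we may assume $H\ne1$. Let $D\ne1$ be an abelian normal subgroup. It has odd order and no fixed vectors. So its $s$ weights on $V$ fall into pairs $\lambda\ne\lambda^{-1}$.

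Let $C$ be the kernel of the action of $H$ on the weights. The two weight spaces of a pair are dual $C$-modules. So $C$ is faithful on a sum of $s/2$ weight spaces, of total dimension $n/2$. By (a) and Theorem 1.1(a), $e_2(H^{ab})\le(n/2-s/2)+s/2$. ∎

**Proposition 5.4.** *Theorem 3 holds for soluble groups.*

*Proof.* Let $n=\dim V$. Since $O_p(H)=1$, the Fitting subgroup is a $p'$-group. Lemmas 5.1 and 5.2 give $|H^{ab}|\le(p+1)^{n/2}$.

If $p$ is odd, then $\log(p+1)/\log p\le\log4/\log3$. Hence
$$\|H^{ab}\|\le\frac{n\log(p+1)}{2\sqrt{\log2}}\le\gamma\, n\log p .$$

Let $p=2$ and $x=e_2(H^{ab})\log2$. By Lemma 5.3(b), $0\le x\le\frac n2\log2$. We have
$$\|H^{ab}\|^2\le\frac{x^2}{\log2}+\frac{(\frac n2\log3-x)^2}{\log3}.$$
The right side is convex in $x$. Comparing the endpoints shows that its maximum is $\frac14n^2\log3=(\gamma_2\log|V|)^2$. ∎

## §6. Abelian quotients of arbitrary groups

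*Proof of Theorem 3.* We use induction on $n=\dim V$, and may assume that $V$ is minimal.

Suppose first that $H$ has no components, that is, no subnormal quasisimple subgroups. Then its Fitting subgroup $F$ is a $p'$-group containing its own centralizer. Let $S$ be a nilpotent supplement to $H'$.

The group $FS$ is soluble. Also $O_p(FS)=1$, since this subgroup centralizes $F$. So $FS$ is faithful on the semisimplification of $V$, which is self-dual. As $H^{ab}$ is a quotient of $(FS)^{ab}$, Proposition 5.4 applies.

Now let $L_1,\dots,L_u$ be a conjugacy class of components, and put
$$E=L_1\cdots L_u,\qquad C=C_H(E),\qquad T=L_1/Z(L_1).$$
Then $H/EC\le O\wr S_u$, where $O\le\operatorname{Out}T$ is induced by $N_H(L_1)$.

Let $\bar V=V\otimes\bar{\mathbb F}_p$, and let $\mathcal W$ be the set of isomorphism types of non-trivial irreducible $L_1$-constituents of $\bar V$. It is closed under duality and the Frobenius twist. Let $w$ be the least dimension of a member of $\mathcal W$, and $\nu$ the sum of all their dimensions.

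An irreducible $E$-module is a tensor product of $L_i$-modules. A product of integers greater than 1 is at least their sum. Hence $n\ge u\nu$.

By minimality, $E$ has no fixed vectors. So every irreducible $C$-constituent of $\bar V$ has multiplicity at least $w$. The sum of the distinct irreducible $C$-constituents of $V$ is therefore a faithful self-dual module of dimension at most $n/w$. By induction,
$$\|C^{ab}\|\le\gamma_p(n/w)\log p .$$

Since $E$ is perfect, (1.1) and Lemma 1.5 reduce the theorem to the inequality
$$\psi(O)\le c_p\,x,\qquad\text{where}\quad x=\nu\Big(1-\frac1w\Big),\quad c_p=\frac{2\gamma_p\log p}{\sqrt{\log2}}.\tag{6.1}$$
Here $x\ge w-1$. The constants satisfy $c_2>5/4$, $c_3=2$, and $c_p>2.9$ for $p\ge5$. We check (6.1) in three cases.

**(1) $T$ is of Lie type over a field of order $p^f$.** Let $m_0$ be the least dimension of a non-trivial irreducible module for the corresponding simply connected algebraic group. Let $m_1\ge m_0$ be the least dimension of a non-trivial, semisimple, self-dual one.

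By Steinberg's tensor product theorem [KL, §5.4], each member of $\mathcal W$ is a tensor product of twists of restricted modules, placed in $f$ positions. In each position, the non-trivial factors that occur form a non-empty set closed under duality. Again comparing products with sums, we get $\nu\ge fm_1$. Since $w\ge m_0$,
$$x\ge fm_1(1-1/m_0).$$

For $T=L_2(p^f)$ we have $x\ge f$ and $|\operatorname{Out}T|=(2,p-1)f$. So (6.1) holds.

For $T=L_s(p^f)$ or $U_s(p^f)$ with $s\ge3$, we have $m_0=s$ and $m_1\ge\max(6,s)$. Thus $x\ge f\max(4,s-1)$, while $|\operatorname{Out}T|\le2fs$. If $f\ge2$, or if $p$ is odd and $s\ge5$, then
$$1+2\log_2(2fs)\le c_pf\max(4,s-1).$$
If $f=1$, $p$ is odd and $s\le4$, then $|\operatorname{Out}T|\le8\le c_px$. If $f=1$ and $p=2$, then either $|\operatorname{Out}T|=2$, or $|\operatorname{Out}T|=6$ and $s\ge6$. Again $|\operatorname{Out}T|\le c_px$.

For the remaining types, $|\operatorname{Out}T|\le f(m_0-1)\le x$, except for even-dimensional orthogonal groups with $p$ odd. For those, $|\operatorname{Out}T|\le24f$ and $x\ge7f$, and $1+2\log_2(24f)\le14f$.

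**(2) $T$ is not as in (1), and $|\operatorname{Out}T|\le2$.** If $p$ is odd, then $c_px\ge2$. If $p=2$, then $w\ge3$, since a simple subgroup of $PGL_2(\bar{\mathbb F}_2)$ is some $L_2(2^f)$. Again $c_px\ge2$.

**(3) $T$ is not as in (1), and $|\operatorname{Out}T|>2$.** We go through the three alternatives of Lemma 1.4(b). In the first, $w\ge6$ and
$$\psi(O)\le1+2\log_2w\le\tfrac54(w-1).$$

If $T=L_3(4)$, then $\psi(O)<6.2$. For $p\ge5$ it suffices that $x\ge3$. For $p=3$, an element of order 7 forces $\nu\ge6$, so $x\ge4.5$.

If $T=A_6$, then $\psi(O)\le4$. For $p\ge5$ it suffices that $x\ge2$. For $p=2$, the non-trivial projective degrees are $3,4,8,9$, and the modules of degree 3 are not self-dual. So there are two possibilities. Either $\nu\ge6$, and then $x\ge4$. Or $\mathcal W$ consists of one of the two modules of degree 4. These are interchanged by an outer automorphism, so in that case $|O|\le2$ and $x=3$.

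This proves (6.1), and with it Theorem 3. ∎

**Corollary 6.1.** *Let $B$ be a block of degree $d$, and let $M\le N_0\le N_1$ be normal subgroups of $B$ with $N_1/N_0$ abelian. Then*
$$\|N_1/N_0\|\le2\gamma\log d .$$
*If $d$ is a power of 2, then $\gamma$ may be replaced by $\gamma_2$.*

*Proof.* The group $N_1/N_0$ is a quotient of $(N_1/M)^{ab}$. In case (I) of Lemma 2.1, apply Theorem 3 to the action of $N_1/M$ on $M$. This action is semisimple by Clifford's theorem, and $|M|=d^2$.

In case (II), Lemma 1.5 shows that it suffices to have $\psi(O)\le4\log_3w$. If $w$ is a power of 2, it suffices for the stronger assertion to have $\psi(O)\le\frac52\log_2w$. Note that $\frac52\log_2w<4\log_3w$.

Both inequalities are clear if $|\operatorname{Out}T|\le2$. If $w\ge6$ and $o(O)\le w$, then $\psi(O)\le1+2\log_2w\le\frac52\log_2w$. By Lemma 1.4(b), only $T=A_6$ remains. There $\psi(O)\le4$ and $w\ge3$, and $w\ge4$ if $w$ is a power of 2. ∎

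## §7. End of the proofs of Theorems 1 and 2

We return to the notation of §4.

**Proposition 7.1.** *We have $\log s_f(P)\le\gamma^2\mu^2+O_f(\mu)$. If every $d_i$ is a power of 2, then $\gamma$ may be replaced by $\gamma_2$.*

*Proof.* Fix a triple $(K,X_0,X_1)$, and let $X=X_1/X_0$. The subgroups $(X_1\cap P_j)X_0/X_0$ give a composition series of the $K$-module $X$. Its factors are the $Y_j$ that are covered by $X_1$ and avoided by $X_0$. In particular $\log|X|\le a=O(\mu)$.

*The contribution of each block.* The factors coming from $B_i$ are the chief factors between two normal subgroups $N_0\le N_1$ of $B_i$. These are the projections to $B_i$ of the intersections of $X_0$ and $X_1$ with $B_1\times\cdots\times B_i$. The quotient $N_1/N_0$ is abelian.

By Lemma 2.1, if $N_0\ne N_1$ there are two possibilities. Either $N_0=1$ and $N_1=M_i$, or $M_i\le N_0$. Let $\xi$ be the sum of $\log d_i$ over the blocks of the first kind.

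For an irreducible $K$-module $S$ of order $\ell^e$, let $x_S$ be the number of socle factors of $X$ isomorphic to $S$. Let $y_S$ be the number of other factors isomorphic to $S$. Put
$$\xi_S=\tfrac12x_S\log|S|,\qquad v_S=y_S\,e\sqrt{\log\ell}.$$
An abelian $M_i$ has order $d_i^2$. Corollary 6.1 applies to the blocks of the second kind. Together these give
$$\sum_S\xi_S=\xi,\qquad\Big(\sum_Sv_S^2\Big)^{1/2}\le2\gamma(\mu-\xi).\tag{7.1}$$

*Counting submodules.* There are at most $2^J=e^{O(\mu)}$ choices for the set of factors covered by a submodule $D/X_0$. Fix one. Suppose that $u_S$ of the factors isomorphic to $S$ are avoided, so that $x_S+y_S-u_S$ are covered.

Build the submodule upwards along the composition series. At an avoided factor there is no choice. At a covered factor $S$ we choose a complement to a module having at most $u_S$ composition factors isomorphic to $S$. There are at most $|\operatorname{End}_KS|^{u_S}\le|S|^{u_S}$ such complements. So the logarithm of the number of submodules with this pattern is at most
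$$\sum_S(x_S+y_S-u_S)\,u_S\log|S| .$$

At most $f$ socle factors are avoided. Hence $u_S\le y_S+\delta_S$ with $\delta_S\ge0$ and $\sum\delta_S\le f$. The last sum is therefore at most
$$\sum_S\Big(x_Sy_S+\frac{y_S^2}4\Big)\log|S|+f\log|X|.\tag{7.2}$$

*The extremal problem.* The term of (7.2) belonging to $S$ equals
$$\frac{2\,\xi_Sv_S}{e\sqrt{\log\ell}}+\frac{v_S^2}{4e}.$$
We claim that it is at most $(\gamma\xi_S+v_S/2)^2$.

This is clear if $x_S=0$. If $x_S>0$, then $e\ge2$, and the term is at most $\xi_Sv_S/\sqrt{\log2}+v_S^2/8$. By the inequality of the means,
$$\Big(\gamma\xi_S+\frac{v_S}2\Big)^2-\frac{v_S^2}8\ge\gamma\Big(1+\frac1{\sqrt2}\Big)\xi_Sv_S .$$
The claim follows because $\gamma(1+1/\sqrt2)>1.29>1/\sqrt{\log2}$. The same numerical inequality holds for $\gamma_2$.

By Minkowski's inequality and (7.1),
$$\sum_S\Big(\gamma\xi_S+\frac{v_S}2\Big)^2\le\big(\gamma\xi+\gamma(\mu-\xi)\big)^2=\gamma^2\mu^2 .$$
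This proves the proposition. ∎

*Proof of Theorems 1 and 2.* By Lemma 2.2, every primitive group of degree at most $m$ is conjugate to an admissible subgroup of one of $\exp(o(\mu^2))$ groups $P$. Propositions 4.4 and 7.1 give
$$\log N(m)\le\big(\gamma^2+O(\varepsilon)+o(1)\big)(\log m)^2,$$
where the constant in $O(\varepsilon)$ is absolute. Since $\varepsilon$ is arbitrary and $\gamma^2=\log2/(\log3)^2$, this is the upper bound in Theorem 1. As $n(3^k)\le N(3^k)$, it also gives the upper bound for $n(3^k)$.

In degree $2^k$, every block has degree a power of 2. The same argument gives
$$\log n(2^k)\le\big(\gamma_2^2+o(1)\big)(k\log2)^2=\Big(\frac14+o(1)\Big)k^2\log3 .$$
The matching lower bounds were proved in §3. ∎
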